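\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\tx}{\Theta_x(X)}
\newcommand{\TX}{{\mathbb T}_x(X)}
\newcommand{\BX}{{\mathbb B}_x(X)}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tangent Cones of Schubert Varieties, Peterson Translates and Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semi-simple group without $G_2$-factors, over an algebraically
closed field of any characteristic. Carrell and Kuttler proved that, at a maximal
singularity of a Schubert variety in $G/P$, the span of the reduced tangent cone
is the sum of the Peterson translates along the upward $T$-curves. We give a short
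proof which uses none of the earlier theorems on Peterson translates. Each of the
two inclusions is obtained by rescaling a single arc with a one parameter subgroup
of $T$. We then deduce their description of the span by orthogonal $B_2$-pairs
and their criterion for smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a semi-simple group over $k$
\emph{without $G_2$-factors}. Fix a maximal torus, a Borel subgroup and a
parabolic subgroup $T\subset B\subset P$. We write $\Phi$ for the root system,
and $U_\alpha$, $\fg_\alpha$, $r_\alpha$ for the root subgroup, root line and
reflection attached to $\alpha\in\Phi$. The roots of $B$ are positive.
A $T$-fixed point $w\in G/P$ determines the Schubert variety
$X(w)=\overline{Bw}$, and $x\le w$ means $x\in X(w)$. The singular locus of
$X(w)$ is closed and $B$-stable. It is therefore determined by the
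\emph{maximal singularities}, the maximal elements among the singular
$T$-fixed points.

More generally, let $X\subset G/P$ be a \emph{$T$-variety}, that is, an
irreducible closed $T$-stable subvariety, and let $x\in X^T$. Denote by $E(X,x)$
the set of $T$-curves in $X$ through $x$, by $TE(X,x)$ the span of their tangent
lines at $x$, and by $\tx$ the span of the reduced tangent cone at $x$.
Along the open $T$-orbit of a curve $C\in E(X,x)$, the Zariski tangent spaces of
$X$ have constant dimension. Their limit
$$\tau_C(X,x)=\lim_{z\to x}T_z(X)\qquad (z\in C\setminus C^T)$$
is the \emph{Peterson translate} along $C$. The curve $C$ is \emph{good} if it
meets the smooth locus of $X$, and we call it \emph{upward} if $C^T=\{x,y\}$
with $y>x$.

Peterson introduced these limits to show that rationally smooth points of
Schubert varieties are smooth in the simply laced case; see \cite{ck1}. Carrell
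and Kuttler \cite{ck1} showed that in the presence of two root lengths the space
$\tx$ governs smoothness. They then computed it as follows.

\begin{theorem}[{\cite[Theorem 1.3]{ck2}}]\label{MAIN}
Let $X=X(w)$ be a Schubert variety in $G/P$. If $x<w$ is a smooth point or a
maximal singularity of $X$, then
$$\tx=\sum_{C\in E(X,x)\ \mathrm{upward}}\tau_C(X,x).$$
\end{theorem}

The point $x=w$ is tacitly excluded in \cite{ck2}; there the sum is empty.
Theorem \ref{MAIN} comes from a statement about all $T$-varieties, whose two
halves are due to \cite{ck1} and \cite[Theorem 4.1]{ck2} respectively.

\begin{theorem}\label{GEN}
For every $T$-variety $X\subset G/P$ and every $x\in X^T$,
$$\sum_{C\in E(X,x)\ \mathrm{good}}\tau_C(X,x)\ \subset\ \tx\ \subset
\sum_{C\in E(X,x)}\tau_C(X,x).$$
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems.
In \cite{ck1}, the left inclusion is obtained by expressing $\tau_C(X,x)$ through
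the $T$-surfaces containing $C$ and classifying those surfaces. In \cite{ck2},
the right inclusion rests on an analysis of equations of integral dependence,
five further lemmas, and an induction on dimension. We know of no later proof.
Here both inclusions come from one elementary operation, the rescaling of an arc
by a one parameter subgroup. For a given weight $\omega$, we rescale by
$\omega^\vee$ to get the right inclusion, and by
$\omega^\vee+(r_\mu\omega)^\vee$, where $\mu$ is the weight of $C$, to get the
left one. The proof of Theorem \ref{MAIN} is complete at the end of
\S\ref{MAXSING}.

The same argument gives the other two main results of \cite{ck2}, which concern
$X=X(w)\subset G/B$. Let $B_x$ be the stabilizer of $x$ in $B$, and let $\TX$ be
the $B_x$-submodule of $T_x(X)$ generated by $TE(X,x)$.

\begin{definition}[\cite{ck2}]
Let $\Phi'\subset\Phi$ be a subsystem of type $B_2$, with basis $\alpha$ (short)
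and $\beta$ (long) in $\Phi^+$. Its two long positive roots
$\{\mu,\phi\}=\{\beta,2\alpha+\beta\}$ are an \emph{orthogonal $B_2$-pair} for
$X$ at $x$ if
$$\fg_{-\mu}\oplus\fg_{-\phi}\subset TE(X,x),\qquad r_\alpha x<x,\qquad
r_\alpha r_\beta x\le w.$$
We write $\BX$ for the sum of the lines $\fg_{-(\mu+\phi)/2}$ over all such pairs.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 1.5]{ck2}}]\label{PAIRS}
If $x$ is a maximal singularity of a Schubert variety $X\subset G/B$, then
$\tx=\TX+\BX$. In particular, each weight of $\tx/\TX$ equals $-(\mu+\phi)/2$
for an orthogonal $B_2$-pair $\{\mu,\phi\}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{ck2}}]\label{SMOOTH}
A Schubert variety $X\subset G/B$ of positive dimension is smooth at $x\in X^T$
if and only if
\begin{itemize}
\item[(1)] $E(X,x)$ has exactly $\dim X$ elements, at least one of them good,
\item[(2)] $\TX=TE(X,x)$, and
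\item[(3)] $\BX\subset TE(X,x)$.
\end{itemize}
\end{theorem}

Applying Theorem \ref{SMOOTH} along a descending path from $w$ to $x$ in the
Bruhat graph gives the algorithm of \cite[Corollary 1.7]{ck2}.

Several ingredients below are borrowed. The root inequality (R) of
\S\ref{PRELIM} is also the basis of \cite[\S\S3--4]{ck2}, where it is applied to
weights of monomials. Curves with a prescribed tangent at a smooth point of $C$,
the quadric cone in Proposition \ref{LOWER}, and the projection onto $TE(X,x)$
in \S\ref{B2} all appear in \cite{ck1}. Lemma \ref{RESCALE} is the usual passage
to initial terms with respect to a weight. The slice in \S\ref{MAXSING} is that
of Kazhdan and Lusztig \cite{kl}, and restriction to the flag variety of a root
subsystem is the method of \cite{bb,bp}. For the related problem of comparing
$TE(X,x)$ with the full Zariski tangent space, see Graham and Kreiman \cite{gk}.
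The hypothesis on $G_2$ is necessary, by \cite[Example 4.8]{ck2}.

\section{Preliminaries}\label{PRELIM}

Fix a $W$-invariant inner product on $X(T)\otimes\mathbb Q$, where $W$ is the
Weyl group. Since there is no $G_2$-factor, non-proportional roots satisfy
$\pr{\beta}{\omega}\pr{\omega}{\beta}\in\{0,1,2\}$. Hence:
\begin{itemize}
\item[(R)] \emph{For roots $\beta\ne\omega$ we have $\pr{\beta}{\omega}\le2$.
If equality holds, then $\beta$ is long, $\omega$ is short,
$|\beta|^2=2|\omega|^2$ and $\pr{\omega}{\beta}=1$.}
\end{itemize}

Fix $x\in(G/P)^T$, put $V=T_x(G/P)$, and let $\Psi$ be the set of weights of $V$.
These are roots lying in an open half-space, so no two are proportional, and
$V=\bigoplus_{\beta\in\Psi}\fg_\beta$. We call the lines $\fg_\beta$ the
\emph{axes}. Every $T$-stable subspace of $V$ is a sum of axes. Choose
parametrizations $u_\beta:k\to U_\beta$, put $e_\beta=u_\beta'(0)$, and write
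vectors of $V$ as $v=\sum v_\beta e_\beta$. Order $\Psi$ with the positive roots
first. The map
\begin{equation}\label{CHART}
v\longmapsto\Big(\prod_{\beta\in\Psi}u_\beta(v_\beta)\Big)x
\end{equation}
identifies $V$ equivariantly with an open neighborhood of $x$, a translate of the
big cell. The $T$-curves through $x$ are the closures $\overline{U_\beta x}$ of
the axes, and $\overline{U_\beta x}$ joins $x$ to $r_\beta x$ (see \cite{car}).
Thus $TE(X,x)$ is the sum of the axes contained in $X\cap V$.

Let $Z\subset V$ be any non-empty closed $T$-stable subset, with its reduced
structure. Write $\Theta(Z)$ for the span of its reduced tangent cone at $0$.
If $\fg_\mu\subset Z$, write
$$\tau_\mu(Z)=\lim_{s\to0}\ \mu^\vee(s)\,T_{e_\mu}(Z)$$
for the Peterson translate along $\fg_\mu$. Both subspaces are $T$-stable.
Consequently each of them contains $\fg_\omega$ as soon as it contains a vector
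$v$ with $v_\omega\ne0$.

An \emph{arc} in $Z$ is a $k[[t]]$-point $a(t)=\sum a_\beta(t)e_\beta$ of $Z$.
We use two standard facts. First, for each non-zero $v$ in the reduced tangent
cone there is an arc $t^mv+O(t^{m+1})$ in $Z$, for some $m\ge1$. (Take a curve in
the blow-up of $Z$ at $0$ which passes through $[v]$ and is not contained in the
exceptional divisor, and normalize it.) Second, if $p$ is a smooth point of $Z$
and $v\in T_p(Z)$, there is an arc $p+tv+O(t^2)$ in $Z$.

\begin{lemma}\label{RESCALE}
Let $a$ be an arc in $Z$, and let $\ell$ be a linear form on
$X(T)\otimes\mathbb Q$ with $\ord a_\beta\ge\ell(\beta)$ for all $\beta\in\Psi$.
Let $q_\beta$ be the coefficient of $t^{\ell(\beta)}$ in $a_\beta$, which is zero
unless $\ell(\beta)\in\mathbb Z_{\ge0}$. Then $q=\sum q_\beta e_\beta$ lies in $Z$.
\end{lemma}

\begin{proof}
Choose $N>0$ such that $\lambda=N\ell$ is a one parameter subgroup of $T$. Then
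$\lambda(t)^{-1}a(t^N)$ is an arc in $Z$, and its value at $t=0$ is $q$.
\end{proof}

\section{Two Inclusions for $\tx$}\label{INCL}

Theorem \ref{GEN} is the case $Z=X\cap V$ of the two propositions in this section.

\begin{proposition}\label{UPPER}
We have $\Theta(Z)\subset\sum\tau_\mu(Z)$, the sum being over all axes
$\fg_\mu\subset Z$.
\end{proposition}

\begin{proof}
Let $\fg_\omega\subset\Theta(Z)$. Then there is an arc $t^mv+O(t^{m+1})$ in $Z$
with $v_\omega\neq0$. By (R), the form $\ell=\frac m2\pr{\,\cdot\,}{\omega}$ is
at most $m$ on $\Psi$. So Lemma \ref{RESCALE} shows that $Z$ contains
$$q=\sum_{\beta\in F}v_\beta e_\beta,\qquad\text{where }
F=\{\beta\in\Psi\mid v_\beta\ne0,\ \pr{\beta}{\omega}=2\}.$$
If $F=\{\omega\}$, then $\fg_\omega=\overline{Tq}\subset Z$, and
$\fg_\omega\subset\tau_\omega(Z)$.

Otherwise choose $\mu\in F\setminus\{\omega\}$. By (R), $\pr{\omega}{\mu}=1$ and
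$\mu$ is long, so that $\pr{\beta}{\mu}\le1$ for all $\beta\ne\mu$. For
$s,t\in k^*$, the set $Z$ therefore contains
$$\omega^\vee(st)\,\mu^\vee(t)^{-1}q
=s^2\sum_{\beta\in F}t^{2-\pr{\beta}{\mu}}v_\beta e_\beta
=s^2\big(v_\mu e_\mu+tu+O(t^2)\big),$$
where $u$ is a fixed vector with $u_\omega=v_\omega\ne0$. Letting $t\to0$, we see
that $\fg_\mu\subset Z$ and that $u$ is tangent to $Z$ at every non-zero point of
$\fg_\mu$. Hence $u\in\tau_\mu(Z)$, and so $\fg_\omega\subset\tau_\mu(Z)$.
\end{proof}

\begin{proposition}\label{LOWER}
Suppose that $e_\mu$ is a smooth point of $Z$ and
$\fg_\omega\subset\tau_\mu(Z)$. Then either
\begin{itemize}
\item[(a)] $\fg_\omega\subset Z$, or
\item[(b)] $\mu$ and $\nu=2\omega-\mu$ are orthogonal long roots in $\Psi$, and
for some $c\ne0$ the set $Z$ contains the quadric cone
$$\Sigma=\{z\in\fg_\mu\oplus\fg_\omega\oplus\fg_\nu\mid z_\mu z_\nu=cz_\omega^2\}.$$
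\end{itemize}
In both cases $\fg_\omega\subset\Theta(Z)$.
\end{proposition}

\begin{proof}
We may assume $\omega\ne\mu$. Grade $V$ by $\mu^\vee$. By the definition of the
limit $\tau_\mu(Z)$, the vector $e_\omega$ is the component of lowest degree of
some $v\in T_{e_\mu}(Z)$. The torus $(\ker\mu)^0$ fixes $e_\mu$, so we may take
$v$ to be an eigenvector for it. Then
$$v=\sum_{i\ge0}c_i\,e_{\omega+i\mu},\qquad c_0=1.$$
Choose an arc $a=e_\mu+tv+O(t^2)$ in $Z$.

Put $\omega'=r_\mu\omega$ and $n=\pr{\mu}{\omega}\pr{\omega}{\mu}\le2$, and
consider the linear form
$$\ell(\beta)=\frac{\pr{\beta}{\omega}+\langle\beta,(\omega')^\vee\rangle}{4-n}.$$
Since $\langle\omega,(\omega')^\vee\rangle=2-n$, we have $\ell(\omega)=1$. Also
$\ell(\mu)=0$, and $\ell\le2$ on $\Psi$ by (R). So Lemma \ref{RESCALE} applies to
$a$ and $\ell$.

Suppose $\ell(\nu)=2$ for some $\nu\in\Psi$. Then $n=2$, so $\omega\perp\omega'$,
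and $\nu$ pairs to $2$ with the coroots of both $\omega$ and $\omega'$. The
orthogonal projection of $\nu$ to their plane is thus $\omega+\omega'$. By (R),
$\omega$ is short and $|\nu|^2=2|\omega|^2=|\omega+\omega'|^2$. Therefore
$$\nu=\omega+\omega'=2\omega-\epsilon\mu,\qquad
\text{where }\epsilon=\pr{\omega}{\mu}=\pm1\text{ and }\pr{\mu}{\omega}=2\epsilon.$$
In particular $\nu$ is unique, and $\mu,\nu$ are long and orthogonal.

Lemma \ref{RESCALE} now gives $e_\mu+v+ce_\nu\in Z$ for some $c\in k$, the last
term being absent if there is no such $\nu$. Acting by $T$, on which $\mu$ and
$\omega$ take arbitrary values $r,s\in k^*$, we obtain
$$re_\mu+s\sum_{i\ge0}c_ir^ie_{\omega+i\mu}+cs^2r^{-\epsilon}e_\nu\ \in\ Z.$$
If the last term is zero or absent, or if $\epsilon=-1$, let $r\to0$ to get (a).
Otherwise $\epsilon=1$. Then $\pr{\omega+i\mu}{\omega}=2+2i$, so $\omega+i\mu$ is
not a root for $i>0$. The displayed points are then
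$re_\mu+se_\omega+cs^2r^{-1}e_\nu$, and they are dense in $\Sigma$. This is (b).

In both cases $Z$ contains a line through $0$ on which the $\omega$-coordinate is
not identically zero. This line lies in the tangent cone, so
$\fg_\omega\subset\Theta(Z)$.
\end{proof}

\section{The Span at a Maximal Singularity}\label{MAXSING}

From now on $X=X(w)$ and $Z=X\cap V$. Let $V^+$ and $V^-$ be the sums of the
axes of positive and of negative weight, so that $V^+=Bx$. The positive factors
in (\ref{CHART}) stand on the left and preserve $X$. Hence
\begin{equation}\label{SLICE}
Z=V^+\times S,\qquad\text{where }S=Z\cap V^-.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $C=\overline{U_\mu x}\in E(X,x)$. If $\mu>0$, then $C\subset\overline{Bx}$, so
$r_\mu x<x$. If $\mu<0$, then $C\setminus\{x\}=U_{-\mu}r_\mu x\subset Br_\mu x$,
so $r_\mu x>x$. The upward curves thus correspond to the axes in $S$. By
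hypothesis $X$ is smooth at every fixed point $y>x$ of $X$, so these curves are
good. Proposition \ref{LOWER} shows that their Peterson translates lie in $\tx$.

For the opposite inclusion, note that $\dim S>0$ because $x<w$. Hence
$\Theta(S)\ne0$, and $S$ contains at least one axis by Proposition \ref{UPPER}.
That proposition and (\ref{SLICE}) give
$$\tx=V^+\oplus\Theta(S)\subset\sum_{\fg_\mu\subset S}\big(V^+\oplus\tau_\mu(S)\big)
=\sum_{\fg_\mu\subset S}\tau_\mu(Z).\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{PAIRS} and \ref{SMOOTH}}\label{B2}

In this section $P=B$, so $\Psi=\{\delta\in\Phi\mid x^{-1}(\delta)<0\}$. A positive
root $\alpha$ lies in $\Psi$ if and only if $r_\alpha x<x$, and otherwise
$U_\alpha\subset B_x$. We first translate the condition $r_\alpha r_\beta x\le w$
into the coordinates (\ref{CHART}).

\begin{lemma}\label{RANK2}
Let $\Phi'\subset\Phi$ be of type $B_2$, with basis $\alpha$ (short) and $\beta$
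(long) in $\Phi^+$. Put $\gamma=-(\alpha+\beta)$, and suppose that $\Psi$ contains
$\alpha$, $-\beta$ and $-(2\alpha+\beta)$, hence also $\gamma$. Let $V'$ be the sum
of these four axes. Then $r_\alpha r_\beta x\le w$ if and only if some
$q\in Z\cap V'$ has $q_\gamma\ne0$.
\end{lemma}

\begin{proof}
Let $G'\supset T$ be the Levi subgroup with root system $\Phi'$, and put
$B'=B\cap G'$. The orbit $G'x$ is the flag variety of $G'$, and $V'$ is open in
it. Its $B'$-fixed point is $x_0=r_\alpha x$, because $r_\alpha(\Psi\cap\Phi')$
consists of negative roots. Its two Schubert divisors are
$$D=\overline{B'r_\alpha r_\beta r_\alpha x_0}=\overline{B'r_\alpha r_\beta x}
\qquad\text{and}\qquad D'=\overline{B'r_\beta r_\alpha r_\beta x_0},$$
and both contain every Schubert variety of $G'x$ of dimension at most two.

In particular $D'$ contains $r_\alpha r_\beta x_0=r_{2\alpha+\beta}x$. Being closed
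and $B'$-stable, it contains the curve $U_{-(2\alpha+\beta)}x$. It is also stable
under $U_{-\beta}$, since $r_\beta$ is a left descent of $r_\beta r_\alpha r_\beta$.
Hence $D'\supset U_\alpha U_{-\beta}U_{-(2\alpha+\beta)}x$. The last two groups
commute, so this set is the hyperplane $\{q_\gamma=0\}$ of $V'$. As $D'$ is
irreducible of dimension three, $D'\cap V'$ equals this hyperplane.

Now $X\cap G'x$ is closed and $B'$-stable, so it is a union of Schubert varieties
of $G'x$. If $r_\alpha r_\beta x\notin X$, it is contained in $D'$, and $q_\gamma$
vanishes on $Z\cap V'$. If $r_\alpha r_\beta x\in X$, then $D\subset X$. Since
$x\in D$, the set $D\cap V'$ is dense in $D$, and so is not contained in $D'$.
\end{proof}

\begin{proposition}\label{SANDWICH}
For every $x\le w$ we have $\TX+\BX\subset\tx$. Moreover,
$\tau_C(X,x)\subset\TX+\BX$ for every good $C\in E(X,x)$.
\end{proposition}

\begin{proof}
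The space $\tx$ is $B_x$-stable and contains $TE(X,x)$, so it contains $\TX$.
Given an orthogonal $B_2$-pair, Lemma \ref{RANK2} provides $q\in Z\cap V'$ with
$q_\gamma\ne0$. By (\ref{SLICE}) we may assume $q_\alpha=0$. Then
$\gamma^\vee(t)q=t^2q$, so the line $kq$ lies in $Z$, and $\fg_\gamma\subset\tx$.

Now let $C$ be good, and let $\fg_\gamma$ be an axis in $\tau_C(X,x)$ but not in
$\TX$. Then $\fg_\gamma\not\subset Z$. By Proposition \ref{LOWER},
$\gamma=-(\mu+\phi)/2$ for orthogonal long roots $\mu,\phi$, and $Z$ contains a
quadric cone $\Sigma\subset\fg_{-\mu}\oplus\fg_\gamma\oplus\fg_{-\phi}$ through
the axes $\fg_{-\mu}$ and $\fg_{-\phi}$. If $-\mu$ were positive, (\ref{SLICE})
would give $\Sigma+\fg_{-\mu}\subset Z$. This set is dense in
$\fg_{-\mu}\oplus\fg_\gamma\oplus\fg_{-\phi}$, so we would have
$\fg_\gamma\subset Z$. Hence $\mu>0$, and likewise $\phi>0$.

The roots in the span of $\mu$ and $\phi$ form a system of type $B_2$. In terms of
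its positive basis, $\{\mu,\phi\}=\{\beta,2\alpha+\beta\}$. The vector
$u_\alpha(1)e_{-(2\alpha+\beta)}$ has a non-zero $\gamma$-component in every
characteristic: the Chevalley structure constant is $\pm1$, since
$-(3\alpha+\beta)$ is not a root. As $\fg_\gamma\not\subset\TX$, it follows that
$U_\alpha\not\subset B_x$. So $\alpha\in\Psi$ and $r_\alpha x<x$. Finally
$\Sigma\subset Z\cap V'$, so $r_\alpha r_\beta x\le w$ by Lemma \ref{RANK2}. Thus
$\{\mu,\phi\}$ is an orthogonal $B_2$-pair, and $\fg_\gamma\subset\BX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PAIRS}]
By Theorem \ref{MAIN}, $\tx$ is a sum of Peterson translates along good curves.
Now apply Proposition \ref{SANDWICH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SMOOTH}]
Put $E=TE(X,x)$. Suppose $X$ is smooth at $x$. For each weight $\omega$ of
$T_x(X)$, apply Lemma \ref{RESCALE} to an arc $te_\omega+O(t^2)$, with
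$\ell=\frac12\pr{\,\cdot\,}{\omega}$. It gives $e_\omega\in Z$. Hence
$E=\tx=T_x(X)$. This proves (1), and (2) and (3) follow from Proposition
\ref{SANDWICH}.

Conversely, assume (1)--(3), and let $\mu$ be the weight of a good curve.
Proposition \ref{SANDWICH} gives $\tau_\mu(Z)\subset E$. Let $p:V\to E$ be the
projection along the remaining axes, and let $\pi:Z\to E$ be its restriction.
We show that $\pi$ is an isomorphism.

The closed $T$-stable set $\pi^{-1}(0)$ contains no axis, so its tangent cone is
zero by Proposition \ref{UPPER}. As $\Psi$ lies in an open half-space, every
$T$-orbit in $V$ has $0$ in its closure, and so $\pi^{-1}(0)=\{0\}$. By the graded
Nakayama lemma $\pi$ is finite, and by (1) it is surjective.

The finite set $\pi^{-1}(e_\mu)$ is fixed pointwise by the connected group
$(\ker\mu)^0$. It therefore lies in $\fg_\mu$, and equals $\{e_\mu\}$. Moreover
$T_{e_\mu}(Z)\cap\ker p=0$, since a line in this intersection would have a limit
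in $\tau_\mu(Z)\cap\ker p=0$. So the scheme-theoretic fibre of $\pi$ over $e_\mu$
is one reduced point, and $\pi$ has degree one by Nakayama's lemma. A finite
birational morphism onto a normal variety is an isomorphism. Hence $Z\cong E$ is
smooth.
\end{proof}

\end{document}
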